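\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bq}{\bar q}
\newcommand{\fmaj}{\operatorname{fmaj}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\DIA}{\mathrm{DIA}}
\newcommand{\TIA}{\mathrm{TIA}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{The Flag Major Index and Diagonal Invariants:\\ a Proof by Shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adin and Roichman expressed the Hilbert series of the diagonal invariants of
$C_m\wr S_n$ in terms of the flag major index. We give a short, self-contained
proof of their formula. It rests on one observation: the Coxeter elements that
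define the index lift to shift maps on an ordered set.
\end{abstract}

\section{Introduction}

\subsection{Outline}

Adding up the positions of the descents of a permutation gives its {\it major
index}. Gordon [Go] and Garsia and Gessel [GG] used this statistic to count
multipartite partitions or, equivalently, diagonal invariants of the symmetric
group. Adin and Roichman [AR] defined the {\it flag major index} on the wreath
product $C_m\wr S_n$ and extended the count to these groups. Their proof converts
the index into a descent statistic, splits tuples of group elements by color, and
applies two theorems from [GG], one on multipartite partitions and one on shuffles.

Biagioli and Caselli [BC] found a simpler proof for $m=2$, and Biagioli and Zeng
[BZ] treated two tensor factors. The most direct earlier route that we know for
all parameters is Caselli's [C, Theorem 8.3], which covers a larger family of
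groups. These works extend the Garsia--Gessel correspondence between
multipartite partitions and tuples of permutations and partitions. They handle
the index through descents, so the conversion theorem [AR, Theorem 3.1] is needed
as well.

The proof given here needs neither the conversion nor the correspondence. It
works with the original definition, and the colors enter through the substitution
of a root of unity. The combinatorial work is a single recursion (Lemma 4.1),
which holds because the map sending each member of a chain to the next one is
increasing. No result from the papers above is assumed.

Section 2 writes the generating function of the index as a product of geometric
series. Section 3 indexes the diagonal invariants by sorted matrices. The
recursion is proved in Section 4, and the formula is read off from it. Section 5
recovers the descent description and credits the ingredients.

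\subsection{The Flag Major Index}

Fix $m,n\ge1$ and put $\omega:=\exp(2\pi i/m)$. We realize $G:=C_m\wr S_n$ as the
group of $n\times n$ matrices having one nonzero entry in each row and column,
this entry being a power of $\omega$. Let $e_1,\ldots,e_n$ be the standard basis.
For $1\le r\le n$ define a matrix $T_r(q)$ by
\[
T_r(q)\,e_j:=\begin{cases}
q\,e_r, & \text{if } j=1;\\
e_{j-1}, & \text{if } 1<j\le r;\\
e_j, & \text{if } j>r,
\end{cases}
\]
and let $c_r:=T_r(\omega)\in G$. This is the Coxeter element
$s_{r-1}\cdots s_1s_0$, denoted $t_{r-1}$ in [AR]. Each $\pi\in G$ factors in
exactly one way (Claim 2.1) as
\begin{equation}\label{eq:def}
\pi=c_n^{k_n}\cdots c_2^{k_2}c_1^{k_1}\qquad(0\le k_r<mr),
\end{equation}
and its {\it flag major index} is $\fmaj(\pi):=k_1+\cdots+k_n$.

\subsection{Main Results}

The group $G$ acts on $P_n:=\C[x_1,\ldots,x_n]$ by algebra automorphisms, with
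$x_j$ transforming as $e_j$. Inside $P_n^{\otimes t}$, let
$\TIA=(P_n^G)^{\otimes t}$ be the algebra of invariants of $G^t$, and let $\DIA$ be
the algebra of invariants of the diagonal copy of $G$. Denote their Hilbert series
by $F_T(\bq)$ and $F_D(\bq)$, where $\bq=(q_1,\ldots,q_t)$ and $q_i$ records the
degree in the $i$-th factor.

\begin{maintheorem}[{[AR, Theorem 4.1]}]
Let $m,n,t\ge1$. Then
\[
\frac{F_D(\bq)}{F_T(\bq)}=
\sum_{\substack{\pi_1,\ldots,\pi_t\in G\\ \pi_1\cdots\pi_t=1}}
\ \prod_{i=1}^t q_i^{\fmaj(\pi_i)}.
\]
\end{maintheorem}

We obtain it as the coefficient of the identity element in a product formula
over the group algebra $\C[G]$. See Theorem 4.2 below.

\section{Flag Major Index and Geometric Series}

From now on, sums of elements of $G$ are taken in the group algebra, and series
are formal power series over $\C[G]$ in central variables. Put
\[
A(q):=(1-qc_n)^{-1}\cdots(1-qc_2)^{-1}(1-qc_1)^{-1}.
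\]

\begin{claim}
The factorization \eqref{eq:def} exists and is unique, and
\begin{equation}\label{eq:A}
A(q)=\frac{\sum_{\pi\in G}q^{\fmaj(\pi)}\,\pi}{\prod_{r=1}^n(1-q^{mr})}.
\end{equation}
\end{claim}

\begin{proof}
The element $c_r$ permutes the $mr$ vectors $\omega^ae_j$ $(j\le r)$ in a single
cycle and fixes $e_j$ for $j>r$. Hence there is exactly one $0\le k_n<mn$ for
which $c_n^{-k_n}\pi$ fixes $e_n$, that is, lies in $C_m\wr S_{n-1}$. Induction on
$n$ gives the first assertion. Also $c_r^{mr}=1$, so
\[
(1-qc_r)^{-1}=(1-q^{mr})^{-1}\sum_{k=0}^{mr-1}q^kc_r^k.
\]
Multiplying these for $r=n,\ldots,1$ gives \eqref{eq:A}.
\end{proof}

\section{Diagonal Action and Sorted Matrices}

A {\it term} is a vector $q_1^{a_1}\cdots q_t^{a_t}e_j$ with all $a_i\ge0$. Order
the terms by comparing the sequences
\[
(a_t,\ldots,a_1,-j)
\]
lexicographically. A {\it monomial matrix} is an $n\times n$ matrix whose columns
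are terms and which has one nonzero entry in each row. Call it {\it sorted} if its
columns decrease from left to right.

For a monomial matrix $M$, let $\wt(M)$ be the product of its nonzero entries, and
let $\overline M\in G$ be the result of substituting $\omega$ for every $q_i$. Both
maps are multiplicative, and each weight occurs finitely often. Define
\[
Z:=\sum_{M\text{ sorted}}\wt(M)\,\overline M .
\]

\begin{claim}
The coefficient of the identity element of $G$ in $Z$ is $F_D(\bq)$.
\end{claim}

\begin{proof}
Encode the monomial $\bigotimes_i\prod_jx_j^{f_i(j)}$ of $P_n^{\otimes t}$ by
\[
D=\diag(u_1,\ldots,u_n),\qquad u_j:=\prod_iq_i^{f_i(j)},
\]
so that $\wt(D)$ records its multi-degree. An element $\diag(z_1,\ldots,z_n)\in G$
multiplies this monomial by $\prod_jz_j^{\deg u_j}$. The invariants of all such
elements are therefore spanned by the monomials with $m\mid\deg u_j$ for all $j$,
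that is, with $\overline D=1$. The subgroup $S_n$ permutes these monomials by
rearranging the $u_j$, so their orbit sums form a basis of $\DIA$. Each orbit
contains exactly one sorted $D$: the one in which $u_1,\ldots,u_n$ weakly
decrease in lexicographic order, with the exponent of $q_t$ compared first.
Finally, every monomial matrix $M$ with $\overline M=1$ is diagonal.
\end{proof}

\section{Proof of Theorem 1}

\subsection{The Shift}

We remove the variables one at a time, and each variable one row at a time. For
$1\le i\le t$ and $0\le r\le n$, let $\cS_{i,r}$ be the set of sorted matrices in
which $q_1,\ldots,q_{i-1}$ do not occur, and $q_i$ does not occur below row $r$.

\begin{lemma}
For $1\le i\le t$ and $1\le r\le n$ there is a disjoint union
\[
\cS_{i,r}=\cS_{i,r-1}\ \sqcup\ T_r(q_i)\,\cS_{i,r}.
\]
\end{lemma}

\begin{proof}
Write $q=q_i$ and $T=T_r(q)$. The columns allowed in $\cS_{i,r}$ form the set $X$
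of terms $vq^ae_j$, where $v$ is a monomial in $q_{i+1},\ldots,q_t$ and $a=0$ if
$j>r$. Those with a given $v$ form an interval of $X$:
\[
\underbrace{ve_n<\cdots<ve_{r+1}}_{\text{fixed by }T}<
\underbrace{ve_r<\cdots<ve_1<vqe_r<\cdots<vqe_1<vq^2e_r<\cdots}_{\text{each sent by $T$ to the next}}.
\]
Thus $T$ is a strictly increasing map from $X$ to itself, and its image misses
exactly the terms $ve_r$. Left multiplication by $T$ also preserves, in both
directions, the property of having one nonzero entry in each row. So
$M\mapsto TM$ is a bijection from $\cS_{i,r}$ onto the set of its members with no
column of the form $ve_r$. These are the members in which $q$ occurs in row $r$.
The others make up $\cS_{i,r-1}$.
\end{proof}

\subsection{The Generating Function}

\begin{theorem}
$Z=A(q_1)A(q_2)\cdots A(q_t)$.
\end{theorem}

\begin{proof}
Let $Z_{i,r}$ be the sum of $\wt(M)\overline M$ over $M\in\cS_{i,r}$. The matrix
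$T_r(q_i)$ has weight $q_i$ and specializes to $c_r$, so Lemma 4.1 gives
$Z_{i,r}=Z_{i,r-1}+q_ic_rZ_{i,r}$. In other words,
\[
Z_{i,r}=(1-q_ic_r)^{-1}Z_{i,r-1},
\]
and hence $Z_{i,n}=A(q_i)Z_{i,0}$. By definition $Z_{1,n}=Z$, and
$Z_{i,0}=Z_{i+1,n}$ for $i<t$. Lastly $Z_{t,0}=1$, because the identity is the
only sorted permutation matrix.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Take the coefficient of the identity element in Theorem 4.2. By Claim 3.1 and
\eqref{eq:A},
\[
F_D(\bq)=\frac{\sum_{\pi_1\cdots\pi_t=1}\prod_{i=1}^tq_i^{\fmaj(\pi_i)}}
{\prod_{i=1}^t\prod_{r=1}^n(1-q_i^{mr})}.
\]
The case $t=1$ says that $P_n^G$ has Hilbert series $\prod_r(1-q^{mr})^{-1}$.
Since $\TIA=(P_n^G)^{\otimes t}$, the denominator above equals $1/F_T(\bq)$.
\end{proof}

\noindent{\bf Example.} Let $m=n=t=2$. The invariant
$x_2^2\otimes x_1^2+x_1^2\otimes x_2^2$ is indexed by the sorted matrix
$\diag(q_2^2,q_1^2)$. Lemma 4.1 removes $q_1$ from row $2$, then from row $1$, and
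then does the same with $q_2$:
\[
\begin{pmatrix}q_2^2&0\\0&q_1^2\end{pmatrix}\to
\begin{pmatrix}0&q_1\\q_2^2&0\end{pmatrix}\to
\begin{pmatrix}0&1\\q_2^2&0\end{pmatrix}\to
\begin{pmatrix}q_2&0\\0&1\end{pmatrix}\to
\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\]
So the matrix equals $T_2(q_1)T_1(q_1)\cdot T_2(q_2)T_1(q_2)$. Substituting
$\omega=-1$ gives $\pi_1\pi_2=1$, where $\pi_1=\pi_2=c_2c_1$ has flag major
index $2$.

\section{Final Remarks}

\begin{itemize}
\item[\bf 1.]
The descent description of the index [AR, Theorem 3.1] is a consequence of
Theorem 4.2 for $t=1$. Write $\pi e_j=\omega^{d_j}e_{\sigma(j)}$ with
$0\le d_j<m$. Call $j<n$ a descent if $(d_j,-\sigma(j))$ is lexicographically
smaller than $(d_{j+1},-\sigma(j+1))$, and let $\maj(\pi)$ be the sum of the
descents. A monomial matrix $M$ with $\overline M=\pi$ has columns
$q^{mb_j+d_j}e_{\sigma(j)}$, where $b_j\ge0$. It is sorted if and only if
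$b_1\ge\cdots\ge b_n$, with strict inequality at each descent. The least possible
value of $\sum_jb_j$ is then $\maj(\pi)$. Comparing the lowest powers of $q$ in
the coefficients of $\pi$ in $Z$ and in \eqref{eq:A} gives
\[
\fmaj(\pi)=m\cdot\maj(\pi)+\sum_jd_j.
\]
Theorem 1 is therefore proved under either definition of the index.

\item[\bf 2.]
Several ingredients are known. Sorted diagonal matrices are the multipartite
partitions of [Go, GG], and Claim 3.1 is the usual orbit-sum argument, as in
[AR, \S5]. The factorization \eqref{eq:A} was used by McConville, Robertson and
Smyth [MRS, \S\S3--5] to evaluate determinants. For $m=1$, the relation between
lexicographic order and products of permutations is the subject of [GG] and [Ge].
The matrix $T_n(q)$ is the rotation in the extended affine symmetric group,
familiar from the recursion of Knop [K] and Sahi [S]. Its specialization $c_n$
shifts the colored alphabet cyclically; this underlies [AR, Lemma 3.2] and is
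also used by Rozenfeld [R]. There the shift wraps around, which forces a case
analysis of descents. The contribution of this note is Lemma 4.1: before the
variables are specialized nothing wraps around, and the same shift deals with
all the tensor factors.

\item[\bf 3.]
Caselli [C] proves more than Theorem 1: he treats all the groups $G(r,p,q,n)$
and gives a basis of $\DIA$ as a module over $\TIA$. Those results are not
reproved here.
\end{itemize}

\end{document}
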